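\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\textsc{Opt}}

\title{The Exact Price of Anarchy of Sequential First Price Auctions\\ with Unit-Demand Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When items are sold one after another, what a bidder does now can change the prices he faces later. Paes Leme, Syrgkanis and Tardos showed that, for first price auctions and unit-demand bidders, the price of anarchy is at most $2$ for pure subgame perfect equilibria and at most $4$ for mixed ones. Their example gives a lower bound of $3/2$. Syrgkanis and Tardos lowered $4$ to $2e/(e-1)$, extended the bound to Bayesian games, and asked whether anything above $2$ is necessary.

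We determine the exact values. Let $\alpha<1<\beta$ be the roots of $x-\ln x=2$. The price of anarchy is $2$ for pure equilibria, and $\beta\approx3.1462$ for mixed and for Bayesian equilibria. The full information lower bounds hold even if bids depend only on the identities of earlier winners and survive iterated elimination of dominated strategies in every round. If bidders never bid above their marginal values, the price of anarchy of mixed equilibria is exactly $(2-\alpha)/(1-\alpha)\approx2.1885$.

Our main tool is a mixed equilibrium of a first price auction with externalities, in which one bidder's price is set by others who are later reimbursed for what they pay.
\end{abstract}

\section{Introduction}

A simple way to sell several items is to hold a first price auction for each of them in turn. The bidders in such a sale look ahead, so each round is an auction with externalities: a bidder's prospects depend on who wins. Paes Leme, Syrgkanis and Tardos \cite{PST} showed that this can destroy almost all of the welfare for submodular bidders, but only a constant fraction in matching markets, where bidders are unit-demand. In this paper we find that constant.

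The known upper bounds give up welfare in two places, and we show that both losses can occur in full at the same time.
\begin{itemize}
\item A bidder may have to pay for an early item in order to obtain a good price later. Suppose $A$ is sold before $B$, bidder $\ell$ values only $A$, bidder $s$ values only $B$, and both values are $1$. Let $\ell$ threaten to bid $1$ for $B$ unless $s$ wins $A$. Then $s$ is willing to buy $A$ at price $1$, and half of the welfare is lost. This threat is a dominated strategy, so the example is not yet convincing.
\item A bidder with value $1$ may face a highest competing bid with distribution function $z/(1-b)$. He can then do no better than to bid just above zero and win with probability $z$, although the expected price is
\[
g(z)=1-z+z\ln z .
\]
\end{itemize}
We combine the two effects in a chain. The random prices that keep one group of bidders from their items are paid by the next group. Those payments are the fee that the next group owes for its own chance $z$ of winning. The accounts balance when $g(z)=z$, that is, when $z=1/\beta$. The difficulty is to make every bidder willing to randomize in this way, using only credible threats.

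\subsection{Our Results}

Throughout, $\alpha\approx0.1586$ and $\beta\approx3.1462$ are the two roots of $x-\ln x=2$. We call an equilibrium \emph{natural} if bids depend only on who won the earlier items, and in every round they are compatible with iterated elimination of weakly dominated strategies. This is the kind of equilibrium whose existence is proved in \cite{PST}.

\medskip\noindent\textbf{Pure equilibria.} The bound of $2$ from \cite{PST} is tight, even for natural equilibria in which nobody overbids (Theorem~\ref{thm:pure}).

\medskip\noindent\textbf{Mixed and Bayesian equilibria.} Our main result is that the price of anarchy of mixed subgame perfect equilibria is exactly $\beta$, and that natural equilibria already approach this ratio (Theorems~\ref{thm:upper} and~\ref{thm:lower}). With independent private values, $\beta$ is the exact answer for Bayes-Nash equilibria and even for pure perfect Bayesian equilibria (Corollary~\ref{cor:bayes}). Hence the increase beyond $2$ that Syrgkanis and Tardos \cite{ST12} asked about is necessary. The new part here is the lower bound; the upper bound follows from known techniques.

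\medskip\noindent\textbf{Bidders who do not overbid.} If no bid exceeds the bidder's marginal value, the price of anarchy of mixed subgame perfect equilibria is exactly $(2-\alpha)/(1-\alpha)$ (Theorem~\ref{thm:nob}). The equilibria in this lower bound are not natural. We do not determine the value for mixed equilibria that are both natural and free of overbidding, which lies in $[2,2.1885]$, or for Bayesian equilibria without overbidding.

\subsection{Related Work}

\noindent\textbf{Sequential Auctions.} The closest papers are \cite{PST}, with the bounds $2$ and $4$ and the example with ratio $3/2$, and \cite{ST12}, with the bound $2e/(e-1)\approx3.164$ for mixed and Bayesian equilibria. The latter also proves a smaller bound for single-value markets in which a bidder can only be assigned items from his own set. Our Theorem~\ref{thm:lower} lies outside that model, since bidders buy items they do not value. Feldman, Lucier and Syrgkanis \cite{FLS} show that the inefficiency becomes linear when additive bidders join unit-demand ones. Our no-overbidding condition is that of Ahunbay, Lucier and Vetta \cite{ALV}.

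Nguyen \cite[Informal Theorem 8]{Ng} states a bound of $2$ for sequential first price auctions in matching markets with incomplete information. Corollary~\ref{cor:bayes} shows that such a bound cannot hold without further hypotheses, and that assuming pure strategies and no overbidding is not enough.

\medskip\noindent\textbf{Smooth Mechanisms.} The upper bound $\beta$ can be obtained by combining the sequential composition theorem of Syrgkanis and Tardos \cite{ST13} with the one-parameter family of random bids of de Keijzer et al.\ \cite{KMST}, who obtain the same constant as an upper bound for uniform price auctions. We include a short proof, using the bluffing technique of \cite{ST12}. The constant $2.1885$ is known as the tight bound in other settings, including pure equilibria of uniform price auctions \cite{BMTT} and first price auctions with budgets \cite{KST}.

\medskip\noindent\textbf{Item Auctions.} The price distribution $z/(1-b)$ underlies the tight lower bound $e/(e-1)$ of Christodoulou et al.\ \cite{CKST} for simultaneous first price auctions. We reproduce it with bidders whose only motive is an externality, in the model of Jehiel and Moldovanu \cite{JM}.

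\medskip\noindent\textbf{Repeated Games.} Supporting early play by a choice among final equilibria is an idea of Beno\^it and Krishna \cite{BK}. Describing equilibria by promised continuation utilities follows Abreu, Pearce and Stacchetti \cite{APS}. Our last two auctions, in which a competitor is either satisfied or left in the market, adapt a device from \cite{PST,FLS}.

\section{Auctions with Externalities}\label{sec:ext}

As in \cite{PST}, a bid is either a number $x\ge0$ or a symbol $x+$, which beats $x$, loses to every larger number, and costs $x$. When we compare a bid with a value or a threshold, $x+$ counts as $x$. The highest bidder wins and pays his bid. Ties among the highest bidders are broken by any fixed rule.

\begin{definition}
In a \textbf{first price auction with externalities}, bidder $i$ receives $v_i^k$ when bidder $k$ wins. The winner also pays his bid.
\end{definition}

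For a price $p$, let $G_p$ be the directed graph on the bidders with an edge from $k$ to $i$ whenever $v_i^i-v_i^k>p$. Raise $p$ from $0$, and whenever a remaining bidder $i$ has no incoming edge from a remaining bidder, delete him and set $\tau_i=p$. By \cite[Appendix A]{PST}, $[0,\tau_i]$ is the closure of the set of bids of $i$ that survive every order of iterated elimination of weakly dominated strategies. We call the bids in $[0,\tau_i]$ \emph{compatible}. The bids $0$ and $0+$ always are.

\begin{lemma}\label{lem:compat}
Let $C$ be a set of bidders such that every $i\in C$ has some $k\in C\setminus\{i\}$ with $v_i^i-v_i^k\ge q$. Then all bids up to $q$ are compatible for the members of $C$.
\end{lemma}
\begin{proof}
While $p<q$, each member of $C$ has an incoming edge from $C$, so none of them can be the first member to be deleted.
\end{proof}

The next auction is the building block of our main lower bound. It has an \emph{owner}, who wants the item, and $N$ \emph{sponsors}. A sponsor does not mind losing to the owner, but he does mind losing to another sponsor.

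\begin{lemma}\label{lem:sponsor}
Let $N\ge2$ and $z\in(0,1]$, and put $w=N/(N-1)$ and $\kappa=wz^{1/w}$. Suppose the owner receives $1$ if he wins and $0$ otherwise. Each of $N$ sponsors receives $w-\kappa$ if he or the owner wins, and $-\kappa$ otherwise. Any other bidder always receives $0$. Let the owner bid $0+$, let the sponsors bid independently with distribution function
\[
G(b)=\Big(\frac{\kappa}{w-b}\Big)^{1/(N-1)},\qquad 0\le b\le w-\kappa,
\]
and let the others bid $0$. This is a Nash equilibrium in compatible bids. The owner wins with probability $z$ and has utility $z$, each sponsor has utility $0$, and the expected price is
\[
\rho_N(z)=w(1-z^{1/w})-Nz(z^{-1/N}-1).
\]
Moreover, $\rho_N\to g$ uniformly on compact subsets of $(0,1]$ as $N\to\infty$.
\end{lemma}
\begin{proof}
Suppose a sponsor bids $b$ or $b+$ with $b\in[0,w-\kappa]$. Up to a null event, he or the owner wins exactly when all other sponsors bid at most $b$. This has probability $\kappa/(w-b)$, and in that event he pays $b$. His utility is therefore $(w-b)\cdot\kappa/(w-b)-\kappa=0$. A higher bid gives negative utility.

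The highest sponsor bid has distribution function $G(b)^N=z(1-b/w)^{-w}$. The owner's bid $0+$ thus wins with probability $z$ and has utility $z$. By Bernoulli's inequality $(1-b/w)^w\ge1-b$, so any bid $b$ or $b+$ with $b\le w-\kappa$ gives him at most $z$. Higher bids are worse than $(w-\kappa)+$, which already wins surely. The other bidders have nothing to gain.

Compatibility follows from Lemma~\ref{lem:compat}, with $C$ the set of sponsors and $q=w$. The expected price is $\int_0^{w-\kappa}\big(1-z(1-b/w)^{-w}\big)\,db$, which evaluates to $\rho_N(z)$. The limit follows from $w\to1$ and $N(z^{-1/N}-1)\to-\ln z$.
\end{proof}

Our upper bounds use the following standard random bid \cite{ST12,KMST}.

\begin{lemma}\label{lem:bid}
Let $\mu>0$ and $\lambda=\mu(1-e^{-1/\mu})$. For every $a\ge0$ there is a random bid $B\in[0,a]$ such that $\E[(a-B)\mathbf 1\{B>p\}]\ge\lambda a-\mu p$ for all $p\ge0$.
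\end{lemma}
\begin{proof}
For $a=0$ take $B=0$. Otherwise give $B$ the density $\mu/(a-b)$ on $[0,(1-e^{-1/\mu})a]$. The expectation then equals $\max\{\lambda a-\mu p,0\}$.
\end{proof}

\section{Sequential Item Auctions}\label{sec:seq}

Items are sold in a known order, each by a first price auction, and bids become public after each round. Bidder $i$ has value $\max_{j\in S}v_{ij}$ for a set $S$ (zero for the empty set), and his utility is his value minus his payments. His \emph{marginal value} for an item is the amount it would add to the value of what he holds. He \emph{overbids} if he bids more than this. Mixed strategies randomize independently at each node of the game tree. The \textbf{price of anarchy} of a class of equilibria is the supremum of $\opt/W$ over all instances and all equilibria in the class. Here $\opt$ and $W$ are the expected optimal and equilibrium welfare. We write $U$ for the bidders' total expected utility and $R$ for the expected revenue, so that $W=U+R$. Bidding $0$ throughout is always possible, so each bidder's equilibrium utility is nonnegative.

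A bidder's \emph{continuation utility} at a node is his expected future gain in value minus his expected future payments. Since the horizon is finite, a profile is a subgame perfect equilibrium if and only if no bidder gains by deviating at a single node. When bids depend only on the identities of earlier winners, each node induces an auction with externalities. In it, $v_i^k$ is the continuation utility of $i$ after $k$ wins, plus his marginal value for the item if $k=i$.

\begin{definition}
A subgame perfect equilibrium is \textbf{natural} if bids depend only on the identities of earlier winners and, at every node, all bids used are compatible in the induced auction.
\end{definition}

In our constructions, unspecified values and bids are $0$.

\subsection{First Price Auctions: pure equilibria}

\begin{theorem}\label{thm:pure}
For unit-demand bidders, the price of anarchy of pure subgame perfect equilibria is exactly $2$. This remains true for natural equilibria in which nobody overbids at any node.
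\end{theorem}

We take many copies of the example in the introduction and let a single price setter $r$ make all the threats. They are credible because, if one is ever carried out, $r$ gets the last item for free.

\begin{proof}
The upper bound is proved in \cite[Section 3.2]{PST}. For the lower bound, sell $A_1,B_1,\dots,A_T,B_T,Y,Z$ in this order to the following bidders.
\begin{center}
\begin{tabular}{c|l}
$\ell_t$ & value $1$ for $A_t$\\
$s_t$ & value $1$ for $A_t$ and for $B_t$\\
$r$ & value $1$ for each of $B_1,\dots,B_T$, and value $2$ for $Z$\\
$c$ & value $1$ for $Y$ and for $Z$\\
$d$ & value $1$ for $Y$
\end{tabular}
\end{center}
Call $r$ \emph{fresh} if he has won no item $B_t$. Call the auction of $B_t$ \emph{contested} if $r$ is fresh and $s_t$ does not hold $A_t$. The bids are as follows.
\begin{itemize}
\item $A_t$: if $r$ is fresh, $s_t$ bids $1+$ and $\ell_t$ bids $1$. Otherwise $\ell_t$ bids $0+$.
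\item $B_t$: if the auction is contested, $s_t$ bids $1+$ and $r$ bids $1$. Otherwise $s_t$ bids $0+$.
\item $Y$: if $r$ has won a contested auction, $c$ bids $1+$ and $d$ bids $1$. Otherwise $d$ bids $1+$ and $c$ bids $1$.
\item $Z$: if $c$ holds $Y$, then $r$ bids $0+$. Otherwise $r$ bids $1+$ and $c$ bids $1$.
\end{itemize}
Nobody overbids. We check the induced auctions from last to first.

At $Z$ there are no externalities. The marginal value of $r$ is $2$ if he is fresh and $1$ otherwise, and that of $c$ is $0$ if he holds $Y$ and $1$ otherwise. The bids form an equilibrium, in which $c$ gains nothing. At $Y$, therefore, each of $c,d$ receives $1$ from winning and $0$ from losing. Bidder $r$ would like $c$ to win, but he cannot bring this about, and winning $Y$ himself does not help him. So the bids at $Y$ form an equilibrium too.

The prescribed bids never let $r$ win an item $B_t$. Hence, at any node up to $Y$, his continuation utility is $1$ if he is fresh, $1$ if he has won a contested auction, and $0$ otherwise. In a contested auction he thus receives $2$ from winning and $1$ from losing, while $s_t$ receives $1$ and $0$. The bids $1+$ and $1$ form an equilibrium. In an uncontested auction of $B_t$, bidder $r$ receives the same amount from winning as from losing, so $s_t$ can take the item at price $0$.

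At $A_t$ with $r$ fresh, each of $s_t,\ell_t$ receives $1$ from winning and $0$ from losing. At $A_t$ with $r$ not fresh, $s_t$ receives $1$ whoever wins, so $\ell_t$ can take the item at price $0$. Any bidder not yet discussed has no value for the item on sale. He is affected by the outcome only if a fresh $r$ wins some $B_t$, which he cannot cause, so he does best to bid $0$.

Whenever two bidders bid $1+$ and $1$, each gains at least $1$ by winning rather than losing to the other. Their bids are therefore compatible by Lemma~\ref{lem:compat}, and the equilibrium is natural.

On the equilibrium path $s_t$ wins both $A_t$ and $B_t$, so $W=T+3$. Giving $A_t$ to $\ell_t$ instead yields $\opt=2T+3$. Let $T\to\infty$.
\end{proof}

\subsection{First Price Auctions: mixed and Bayesian equilibria}

In the Bayesian game, the value vectors $v_i$ are private and drawn independently from known distributions. Full information is a special case.

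\begin{theorem}\label{thm:upper}
For unit-demand bidders, every mixed Bayes-Nash equilibrium satisfies $\opt\le\beta W$.
\end{theorem}
\begin{proof}
For a type profile $v$, let $j_i^*(v)$ be the item of $i$ in an optimal matching. If $i$ is unmatched, let it be a fictitious item of value and price $0$. Let $p_j(v)$ be the expected price of $j$, and $P_i(v)$ the expected total payment of $i$, when the equilibrium is played with types $v$.

Consider the following deviation for bidder $i$ of type $v_i$. He draws a profile $v'$ from the prior and sets $j=j_i^*(v_i,v'_{-i})$. He plays as type $v'_i$ until $j$ is offered, makes the bid of Lemma~\ref{lem:bid} with $a=v_{ij}$, and bids $0$ afterwards. His earlier payments and the competing bids on $j$ are distributed as in equilibrium with types $(v'_i,v_{-i})$. Given $v$ and $v'$, his utility is therefore at least
\[
\lambda v_{ij}-\mu p_j(v'_i,v_{-i})-P_i(v'_i,v_{-i}).
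\]
The profiles $(v_i,v'_{-i})$ and $(v'_i,v_{-i})$ are independent draws from the prior. Taking expectations and renaming them, we see that the equilibrium utility of $i$ is at least
\[
\lambda\,\E\big[v_{i,j^*_i(v)}\big]-\mu\,\E\big[p_{j_i^*(v)}(v')\big]-\E\big[P_i(v')\big].
\]
Summing over $i$ gives $U\ge\lambda\opt-\mu R-R$, and so $\lambda\opt\le W+\mu R\le(1+\mu)W$. For $\mu=1/\ln\beta$ we have
\[
\frac{1+\mu}{\lambda}=\frac{1+\ln\beta}{1-1/\beta}=\frac{\beta-1}{1-1/\beta}=\beta.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:lower}
For unit-demand bidders with full information, the price of anarchy of mixed subgame perfect equilibria is exactly $\beta$. This remains true for natural equilibria.
\end{theorem}

The bidders are arranged in levels, and each level sponsors the items of the previous one. Every bidder carries a \emph{promise}, which will turn out to be his continuation utility. The externalities of Lemma~\ref{lem:sponsor} are created by raising and lowering promises. A sponsor's own value is much larger than the values of the items he sponsors. The fluctuations of his promise therefore average out, and what remains is a refund of his payments.

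\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. For the lower bound, fix $y\in(1/\beta,1)$ and put $\varepsilon=y-g(y)$. The function $y-g(y)$ has derivative $1-\ln y>0$, vanishes at $1/\beta$ and equals $1$ at $1$. Hence $0<\varepsilon<1$.

\medskip\noindent\textbf{The instance.} Let $L,M\ge2$ be integers. For $k=1,\dots,L$, level $k$ has $n_k=M^{4^{L-k}}$ bidders, whom we call owners. Each owner $i$ of level $k$ has his own item, values it at $v_i=1/n_k$, and values nothing else. These items are sold level by level, starting from level $1$. They are followed by two items $Y$ and $Z$. There are four more bidders: $r$ values $Z$, $c$ values $Y$ and $Z$, and $d,d'$ value $Y$, all at $1$. Thus $\opt=L+2$.

\medskip\noindent\textbf{The strategies.} We keep a promise $\pi_i$ for each owner whose item is unsold, and a promise $\pi_r$ for $r$. Initially $\pi_i=yv_i$ on level $1$, $\pi_i=\varepsilon v_i$ on the other levels, and $\pi_r=0$. Suppose the item of owner $o$ of level $k$ is on sale. Write $v=v_o$ and $z=\pi_o/v$.
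\begin{itemize}
\item The round is \emph{sponsored} if $k<L$, $z>0$, and every bidder $s$ of level $k+1$ has $\pi_s\in[2v,\,v_s-2v]$. The $N=n_{k+1}$ bidders of level $k+1$ are the sponsors, and the bids are those of Lemma~\ref{lem:sponsor} multiplied by $v$. Afterwards each sponsor's promise $\pi_s$ rises by $(w-\kappa)v$ if $s$ or $o$ won, and falls by $\kappa v$ otherwise. No other promise changes.
\item Otherwise the round is \emph{posted}. With $p=v-\pi_o$, the owner bids $p+$ and $r$ bids $p$. If $r$ wins, then $\pi_r$ rises by $p$ and the promise of every remaining owner $i$ is reset to $v_i$. If anyone else wins, no promise changes.
\item At $Y$, both $d$ and $d'$ bid $1$, while $c$ bids $1+$ with probability $\pi_r$ and $0$ otherwise.
\item At $Z$, if $c$ holds $Y$ then $r$ bids $0+$. Otherwise $r$ bids $1+$ and $c$ bids $1$.
\end{itemize}
The promises depend only on the sequence of winners. After any such sequence, $\pi_i\in[0,v_i]$ and $\pi_r\in[0,1]$. Indeed, a sponsored round moves a promise by at most $wv\le2v$. Also, once $r$ has won a posted round, all remaining owners have $\pi_i=v_i$, so every later round before $Y$ is posted with $p=0$.

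\medskip\noindent\textbf{The strategies form a natural equilibrium.} The bids at $Z$ form an equilibrium, in which $r$ gains $1$ if $c$ holds $Y$ and nobody gains anything otherwise. The bids of $r$ and $c$ are compatible by Lemma~\ref{lem:compat}. For the nodes up to $Y$ we prove the following by backward induction. The bids are compatible and form an equilibrium of the induced auction, and each bidder's continuation utility is his promise, or $0$ if he has none.

At $Y$, each of $c,d,d'$ receives $1$ from winning and $0$ from losing, and faces a competing bid of at least $1$. Their prescribed bids give utility $0$, which is optimal, and are compatible by Lemma~\ref{lem:compat}. Bidder $r$ receives $1$ if $c$ wins and $0$ otherwise. Bidding $0$ is optimal for him and gives utility $\pi_r$.

In a sponsored round, subtract the current promise from the payoffs of each bidder other than $o$, and divide by $v$. By the induction hypothesis, the induced auction becomes exactly that of Lemma~\ref{lem:sponsor}. So the bids are compatible and form an equilibrium, $o$ has utility $zv=\pi_o$, and every other bidder's utility is his current promise, or $0$ if he has none.

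In a posted round, $o$ receives $v$ from winning and $0$ from losing, so $p+$ is optimal and gives him $\pi_o$. Bidder $r$ receives $\pi_r+p$ from winning and $\pi_r$ from losing, so he cannot gain by outbidding $o$. Every other bidder receives his current promise (or $0$) unless $r$ wins, which he cannot cause, so bidding $0$ is optimal. Lemma~\ref{lem:compat} applies with $C=\{o,r\}$ and $q=p$. This completes the induction.

\medskip\noindent\textbf{The welfare.} On the equilibrium path $r$ never wins a posted round. So the promises on level $k+1$ change only while level $k$ is being sold. Write $z_i=\pi_i/v_i$, and keep $y$ and $L$ fixed.

\smallskip\noindent\emph{Claim. For every $k\le L$ and $\delta>0$, the following holds with probability tending to $1$ as $M\to\infty$. All rounds of the levels below $k$ are sponsored, and when level $k$ begins, each of its bidders has $|z_i-y|\le\delta$.}
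\smallskip

The case $k=1$ is immediate. Assume the claim for some $k<L$, let $\delta>0$, and set $\eta=\min\{\delta,\varepsilon,1-y\}/3$. Put $N=n_{k+1}\ge M$ and $T=n_k=N^4$, so that the items on sale have value $v=1/T$.

A sponsor has utility $0$ in Lemma~\ref{lem:sponsor}. So in a sponsored round the expected rise of $\pi_s$ equals his expected payment, which by symmetry is $v\rho_N(z_o)/N$. Thus $z_s=N\pi_s$ rises by $\rho_N(z_o)/T$ in expectation. Its two possible increments differ by $wN/T\le2N/T$, so the conditional variance is at most $N^2/T^2$. After $t$ rounds of level $k$ we can therefore write
\[
z_s=\varepsilon+D_t+X_{s,t}.
\]
Here $D_t$ is the sum of $\rho_N(z_o)/T$ over the sponsored rounds so far, and $X_{s,t}$ is a martingale starting at $0$ with $\E[X_{s,T}^2]\le N^2/T$. Doob's maximal inequality and a union bound over the $N$ sponsors give
\[
\Pr\Big[\max_{s,t}|X_{s,t}|>\eta\Big]\le\frac{N^3}{T\eta^2}=\frac1{N\eta^2}\longrightarrow0 .
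\]
By the induction hypothesis and the convergence $\rho_N\to g$, with probability tending to $1$ every owner of level $k$ has $z_o>0$ and $|\rho_N(z_o)-g(y)|\le\eta$. Suppose this holds and all $|X_{s,t}|\le\eta$. Since $\rho_N\ge0$, we have $0\le D_t\le g(y)+\eta$, and so every $z_s$ stays in $[\varepsilon-\eta,\,y+2\eta]$. For large $M$ this interval lies inside $[2N/T,\,1-2N/T]$. Hence all $T$ rounds are sponsored, $|D_T-g(y)|\le\eta$, and finally $|z_s-y|\le2\eta\le\delta$. This proves the claim.

An owner's item contributes to the welfare only if the owner wins it, which in a sponsored round has conditional probability $z_o$. The items of each level have total value $1$. By the claim, each level $k<L$ thus contributes at most $y+o(1)$ in expectation. Level $L$ and the items $Y,Z$ contribute at most $3$ together. Therefore
\[
\liminf_{M\to\infty}\frac{\opt}{W}\ge\frac{L+2}{(L-1)y+3}.
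\]
Let $L\to\infty$ and then $y\downarrow1/\beta$.
\end{proof}

\section{Auctions without Overbidding}\label{sec:nob}

The sponsors in Theorem~\ref{thm:lower} pay for items that are worthless to them. We now find the loss that remains when such bids are ruled out.

\begin{theorem}\label{thm:nob}
For unit-demand bidders with full information, the price of anarchy of mixed subgame perfect equilibria in which nobody overbids at any node is exactly $(2-\alpha)/(1-\alpha)$.
\end{theorem}

The upper bound needs the condition only on the equilibrium path. The equilibria in the lower bound are stable against all deviations, including overbids.

\subsection{The Upper Bound}

Take $\mu=-1/\ln\alpha=1/(2-\alpha)$. Then $\lambda=(1-\alpha)/(2-\alpha)$ in Lemma~\ref{lem:bid}, and $\lambda+\mu=1$.

Fix a bidder $i$ who receives item $j$ in an optimal matching. Let $u_i$ and $W_i$ be his expected utility and value in equilibrium, and let $p_j$ be the expected price of $j$. Let $h$ be the random value of what he holds when $j$ is offered, and let $u_i^+$ be his expected continuation utility at that moment.

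He could follow the equilibrium until $j$ is offered, make the bid of Lemma~\ref{lem:bid} with $a=\max\{v_{ij}-h,0\}$, and bid $0$ afterwards. Hence
\[
u_i^+\ge\lambda(v_{ij}-\E h)-\mu p_j .
\]
Payments are nonnegative, so $\E h+u_i^+\le W_i$. Since he does not overbid, his payments before $j$ add up to at most $h$, so $u_i^+\le u_i$. Using $\lambda+\mu=1$, we get
\[
\lambda v_{ij}\le\lambda(\E h+u_i^+)+\mu u_i^++\mu p_j\le\lambda W_i+\mu u_i+\mu p_j .
\]
Summing over the matched bidders gives $\lambda\opt\le\lambda W+\mu(U+R)=W$. \qed

\subsection{The Lower Bound}

We first build an equilibrium in which the only overbidder is a price setter $r$ who values nothing. We then replace $r$ by bidders who do not overbid.

\medskip\noindent\textbf{The price distribution.} Fix an integer $K\ge1/\alpha^2$. For $0\le k\le K$ let $b_k=k(1-\alpha)/K$ and $\Phi_k=\alpha/(1-b_k)$, so that $\Phi_0=\alpha$ and $\Phi_K=1$. For $k\ge1$ put
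\[
q_k=1-\frac{\Phi_{k-1}}{\Phi_k}=\frac{b_k-b_{k-1}}{1-b_{k-1}}\le\frac1{\alpha K}\le\alpha,
\qquad \phi_k=\Phi_k-\Phi_{k-1},
\qquad \gamma=\sum_{k=1}^K\phi_kb_k .
\]
Suppose $K$ bidders act independently, the $k$-th bidding $b_k$ with probability $q_k$ and $0$ otherwise. Their highest bid is $0$ with probability $\alpha$ and $b_k$ with probability $\phi_k$. For each $b\in[0,1)$, it is at most $b$ with probability at most $\alpha/(1-b)$. Its mean satisfies $\gamma\le1-\alpha\le1-q_k$. As $K\to\infty$,
\[
\gamma\to\int_0^{1-\alpha}\Big(1-\frac{\alpha}{1-b}\Big)db=g(\alpha)=1-3\alpha+\alpha^2 .
\]

\medskip\noindent\textbf{The instance.} Apart from $r$, the bidders form classes indexed by the words $\sigma$ over $\{1,\dots,K\}$ of length at most $L$. Class $\sigma$ is the \emph{parent} of the classes $\sigma k$. Define
\[
f_\emptyset=a_\emptyset=1,\quad h_\emptyset=0,\qquad
f_{\sigma k}=f_\sigma\phi_k,\quad h_{\sigma k}=a_\sigma b_k,\quad a_{\sigma k}=h_{\sigma k}/\gamma .
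\]
Class $\sigma$ has $\lceil nf_\sigma\rceil$ bidders, where $n$ is large. Each of them owns one item, which he values at $h_\sigma+a_\sigma$. He also values every item of his parent class at $h_\sigma$. Items are sold class by class, shorter words first. By induction on the length $\ell$,
\begin{equation}\label{eq:mass}
\sum_{|\sigma|=\ell}f_\sigma a_\sigma=1\quad(\ell\ge0),\qquad
\sum_{|\sigma|=\ell}f_\sigma h_\sigma=\gamma\quad(\ell\ge1).
\end{equation}

\medskip\noindent\textbf{The strategies.} Call a bidder \emph{ready} if he holds an item of his parent class or belongs to class $\emptyset$. Suppose the item of owner $o$ of class $\sigma$ is on sale, and all bids so far have been in the prescribed supports.
\begin{itemize}
\item The round is \emph{sponsored} if $|\sigma|<L$, the owner is ready, and every class $\sigma k$ has a bidder who is not ready. The first such bidder of class $\sigma k$ bids $h_{\sigma k}$ with probability $q_k$ and $0$ otherwise. The owner bids $0+$.
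\item Otherwise the round is \emph{posted}. Let $p$ be the owner's marginal value minus $\alpha a_\sigma$, so that $p\ge(1-\alpha)a_\sigma$. The owner bids $p+$ and $r$ bids $p$.
\end{itemize}
After any bid outside the prescribed support, all remaining rounds are \emph{punishment} rounds. In such a round, the first bidder other than $r$ with the largest marginal value $p$ bids $p+$, and $r$ bids $p$. Punishment play is subgame perfect and gives everyone continuation utility $0$, because nobody can win an item for less than his marginal value.

Before punishment, a bidder of class $\sigma$ whose item is unsold has continuation utility $\alpha a_\sigma$. Indeed, as a sponsor he pays exactly his marginal value, and either kind of round for his own item gives him $\alpha a_\sigma$. In particular, sponsors are indifferent between their two bids.

A deviator keeps only what he gains in the current round. Only the owner and the bidders of the classes $\sigma k$ can gain anything. In a posted round the owner gains at most $\alpha a_\sigma$, and the others gain nothing because $h_{\sigma k}\le(1-\alpha)a_\sigma\le p$. In a sponsored round, an owner who bids $a_\sigma b$ or $(a_\sigma b)+$ with $b<1$ gains at most $a_\sigma(1-b)\cdot\alpha/(1-b)=\alpha a_\sigma$.

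Now let a bidder of class $\sigma k$ make such a bid, with $b<b_k$. Leaving out his own prescribed bid raises the distribution function of the highest bid by a factor of at most $1/(1-q_k)$. So he gains at most
\[
a_\sigma(b_k-b)\,\frac{\alpha}{(1-b)(1-q_k)}\le\frac{\alpha a_\sigma b_k}{1-q_k}\le\frac{\alpha h_{\sigma k}}{\gamma}=\alpha a_{\sigma k},
\]
which is the continuation utility he forfeits. Thus the profile is subgame perfect. Only $r$ overbids, and at every node another bidder strictly outbids him.

\medskip\noindent\textbf{The welfare.} Fix $K$ and $L$, and let $n\to\infty$. We show by induction on $|\sigma|$ that the fraction of bidders in class $\sigma$ who are ready by the time of their own round tends to $1$ in probability. This is trivial for $\sigma=\emptyset$.

Suppose it holds for $\sigma$, where $|\sigma|<L$, and fix $\eta>0$. Each sponsored round of class $\sigma$ makes a new bidder of class $\sigma k$ ready with probability $\phi_k$, independently of earlier rounds. Consider $\lfloor(1-\eta)nf_\sigma\rfloor$ such trials. By the law of large numbers, with probability tending to $1$ they make between $(1-2\eta)nf_{\sigma k}$ and $(1-\eta/2)nf_{\sigma k}$ bidders of each class $\sigma k$ ready, so no class is exhausted. With probability tending to $1$ there are also enough ready owners for all these rounds to take place. As $\eta$ is arbitrary, the induction step follows. We also see that the expected number of posted rounds in class $\sigma$ is $o(n)$.

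A bidder of class $\sigma$ ends with value at most $h_\sigma$, plus $a_\sigma$ if he wins his own item. In a sponsored round he wins it with probability $\alpha$. By \eqref{eq:mass},
\[
W\le n\big(\alpha+(L-1)(\alpha+\gamma)+(1+\gamma)\big)+o(n),\qquad
\opt\ge n\big(1+L(1+\gamma)\big).
\]
As $n$, then $L$, then $K$ tend to infinity, the ratio of these bounds tends to
\[
\frac{1+g(\alpha)}{\alpha+g(\alpha)}=\frac{(2-\alpha)(1-\alpha)}{(1-\alpha)^2}=\frac{2-\alpha}{1-\alpha}.
\]

\medskip\noindent\textbf{Removing the overbids of $r$.} Suppose the instance has $m_0$ items, largest value $H$, equilibrium welfare $W_0$ and optimum $\opt_0$. Sell $J$ disjoint copies of it, without $r$, one after another. Add $m_0$ \emph{price setters}, each with value $H$ for every item of every copy. Each also has value $H$ for a private item. The private items are sold at the very end, and each price setter bids $0+$ for his own.

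If no price setter holds an item when a copy begins, play the equilibrium above in that copy. The bids of $r$ are placed by the first price setter who currently holds nothing. One exists, because the copy has only $m_0$ items. A deviation by anyone outside the copy is treated as a deviation by $r$. If some price setter holds an item when a copy begins, then each item of that copy simply receives the bid $0+$ from its owner.

Nobody overbids now, and we check that nobody gains by deviating.
\begin{itemize}
\item From every node, a price setter ends with value $H$ and pays nothing more, which is optimal.
\item The bidders of the current copy either face the same incentives as before or receive their best items for free.
\item The bidders of earlier copies have nothing at stake.
\item A bidder of a later copy is affected only if a price setter wins an item. He cannot cause this, since at every node a bidder of the current copy strictly outbids all price setters.
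\end{itemize}
The new equilibrium has welfare $JW_0+m_0H$, while the optimum is at least $J\cdot\opt_0$. Letting $J\to\infty$ completes the proof of Theorem~\ref{thm:nob}. \qed

\appendix
\section{Pure Strategies in Bayesian Games}

A standard purification argument lets private values take the place of the random choices in our constructions.

\begin{corollary}\label{cor:bayes}
For unit-demand bidders with independent private values, the price of anarchy of pure perfect Bayesian equilibria is exactly $\beta$. If overbidding is excluded, it is still at least $(2-\alpha)/(1-\alpha)>2$.
\end{corollary}
\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. For the lower bounds, start from the construction in Theorem~\ref{thm:lower} or Theorem~\ref{thm:nob}. Both remain equilibria if we add bidders who value none of the items and bid $0$.

Append a last item $Q$ and two new bidders who value only $Q$, at $1$. Give each old bidder $i$ an independent private value $\theta_i$ for $Q$, uniform on $[0,1]$. After every history, let the new bidders bid $1+$ and $1$ for $Q$, and let the old bidders bid $0$. This is optimal for all types and beliefs, and it leaves all earlier payoffs unchanged.

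Split the binary digits of $\theta_i$ into independent uniform variables $\theta_i^t$, one for each round $t$. In round $t$, bidder $i$ uses $\theta_i^t$ to select a bid from his original mixed strategy at the current node. This is a pure strategy. At the start of round $t$, let everyone believe that the other bidders' variables for rounds $t$ and later are independent and uniform, and independent of the past. Update beliefs about the earlier variables by Bayes' rule where it applies, and arbitrarily elsewhere. These beliefs are consistent, since the history depends only on the earlier variables.

After any history, each bidder then faces the original mixed strategies. In both constructions every bid in his support is a best response, so we have a perfect Bayesian equilibrium. The welfare and the optimum each increase by $1$, which is negligible because both tend to infinity in the constructions.
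\end{proof}

\end{document}
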